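\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Av}{\textnormal{Av}}
\newcommand{\En}{\textnormal{En}}
\newcommand{\diag}{\textnormal{diag}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Pattern avoidance in shuffle trees and binary operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count leaf-labeled trees that avoid contiguous patterns. When the patterns are specified by their shapes and descents, we give an algorithm that produces a finite system of polynomial differential equations for the generating function. It follows that every finitely generated binary operad with a quadratic Gr\"obner basis has a differentially algebraic generating series, as conjectured by Khoroshkin and Piontkovski. They expected such a series to be that of a shuffle regular operad. We show that this fails under every fixed bound on the arities of the generators, but holds up to subtracting a second shuffle regular series. We also disprove a conjecture of Laubie on the order of the differential equation.
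\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

A classical way to count alternating permutations, due to Andr\'e \cite{andre}, is to cut them at an extreme entry. The comparisons on either side of that entry are known in advance, so the two pieces can be chosen independently. For permutations of odd length the result is the equation $y' = 1 + y^2$. Other periodic sequences of ascents and descents lead to matrix Riccati equations \cite{cgjn}. In each case the generating function is \emph{differentially algebraic}: it satisfies a nontrivial polynomial relation with its derivatives and the variable.

Trees without leaf labels are naturally cut at the root. Rowland \cite{rowland} counted the binary trees avoiding a contiguous pattern by attaching an unknown series to each pattern that a tree may match at its top. Only patterns of bounded depth are needed, so the equations close up, and elimination shows that the generating function is algebraic. Khoroshkin and Piontkovski \cite{kp} extended this to all nonsymmetric operads with a finite Gr\"obner basis; see \cite{dj} for a recent application.

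The subject of this paper is \emph{shuffle trees}, which have both a shape and an order on their leaves. They were introduced by Dotsenko and Khoroshkin \cite{dk} as the monomials of symmetric operads, and Dotsenko \cite{dotsenko} began the combinatorial study of their patterns. The dimensions of a symmetric operad count the shuffle trees that avoid the leading terms of a Gr\"obner basis. Khoroshkin and Piontkovski proved that the generating series is differentially algebraic if the leading terms form a finite \emph{shuffle regular} set, meaning that whether a pattern is forbidden does not depend on the order of its leaves. Under the same hypothesis they proved that exponentially bounded dimensions have a rational generating function.

Shuffle regularity is a strong hypothesis. It already fails for the Gr\"obner basis of the operad of Lie algebras whose leading term is $[[x_1, x_2], x_3]$. Khoroshkin and Piontkovski \cite[Section~4.2]{kp} conjectured that every binary operad with a quadratic Gr\"obner basis nevertheless has the same series as some shuffle regular operad, and hence a differentially algebraic series. Such operads are Koszul, and Laubie \cite{laubie} has recently returned to the question of differential equations for Koszul operads.

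Our first purpose is to prove the conjectured differential algebraicity. We keep Rowland's finite set of unknowns, indexed by what can be seen near the top of a tree, but we cut at the second smallest leaf instead of at the root, in the manner of Andr\'e. This works for a class of pattern sets that we call \emph{descent regular}. The class contains all shuffle regular sets and all sets of $3$-leaf binary patterns, and both of the theorems just quoted extend to it. The algorithms are in Section~\ref{algorithms}.

Our second purpose, in Section~\ref{comparison}, is to examine the proposed passage through shuffle regular operads. We exhibit a binary operad with a quadratic Gr\"obner basis whose series is not that of any binary shuffle regular operad, even one with infinitely many relations. The same can be done for any fixed bound on the arities of the generators. On the other hand, the conjecture becomes true if one allows a difference of two shuffle regular series. We do not decide whether a single shuffle regular operad suffices when its arities may be chosen after the given operad.

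Finally, Laubie \cite[Conjecture~3.2]{laubie} conjectured that an equation of order $1$ suffices for a Koszul operad generated by one binary operation. A counterexample appears among the small cases in Section~\ref{inventory}.

\section{Definitions}\label{definitions}

\subsection{Avoidance}

Fix a finite alphabet in which each letter has an \emph{arity} of at least $2$. Consider a rooted, ordered tree in which each internal vertex carries a letter whose arity is its number of children, and the leaves carry distinct positive integers. For a vertex $v$, let $\min v$ be the least leaf label at or below $v$. The tree is a \emph{shuffle tree} if these minima increase from left to right among the children of every vertex. When counting, we identify trees that differ by an increasing relabeling of the leaves.

A \emph{pattern} is a shuffle tree with at least one internal vertex. In a shuffle tree $T$, choose a nonempty connected set of internal vertices, together with all their children, and label each leaf $v$ of the resulting tree by $\min v$. This is a \emph{copy} of a pattern in $T$. We say that $T$ \emph{avoids} a set $S$ of patterns if it contains no copy of a member of $S$. For example, $a(b(1, 4), c(2, 3))$ contains copies of $a(b(1, 3), 2)$ and $a(1, c(2, 3))$.

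The \emph{shape} of a shuffle tree is what remains after erasing the leaf labels. A set of patterns is \emph{shuffle regular} if membership in it depends only on the shape.

We will retain slightly more than the shape. Let $v$ be an internal vertex that has a sibling $w$ immediately to its right, and let $u$ be the second child of $v$. Mark $v$ as an \emph{ascent} if $\min u < \min w$ and as a \emph{descent} otherwise. The \emph{skeleton} of a shuffle tree is its shape together with these marks. A set of patterns is \emph{descent regular} if membership in it depends only on the skeleton. A \emph{copy of a skeleton} $s$ is a copy of any pattern whose skeleton is $s$. Marks depend only on minima, so every marked vertex of a copy has the same mark in the copy as in $T$. Hence the copies of $s$ in $T$ can be read from the skeleton of $T$.

Every shuffle regular set is descent regular. The $3$-leaf patterns on binary letters are
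\begin{equation}\label{threepatterns}
	a(b(1, 2), 3), \qquad a(b(1, 3), 2), \qquad a(1, b(2, 3)).
\end{equation}
The vertex $b$ is an ascent in the first, a descent in the second, and unmarked in the third. Each of these patterns is determined by its skeleton, so \emph{every set of $3$-leaf binary patterns is descent regular}.

\subsection{Generating functions}

Let $f_n$ be the number of $n$-leaf shuffle trees avoiding $S$, and let
\[
	\Av_S(x) = \sum_{n \geq 1} f_n \frac{x^n}{n!}.
\]
For skeletons $s_1, \dots, s_k$ of patterns, let
\[
	\En(x, y_1, \dots, y_k) = \sum_T \frac{x^{|T|}}{|T|!} \prod_{j=1}^k y_j^{\text{number of copies of $s_j$ in $T$}},
\]
where $T$ runs over all shuffle trees and $|T|$ is the number of leaves. If $S$ is finite and descent regular, then $\Av_S(x)$ is obtained by listing the skeletons of its members and setting every $y_j = 0$. Primes always denote derivatives in $x$.

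\begin{theorem}\label{main}
The series $\En(x, y_1, \dots, y_k)$ is differentially algebraic in $x$ over $\Q(y_1, \dots, y_k)$. If $S$ is finite and descent regular, then $\Av_S(x)$ is differentially algebraic over $\Q$.
\end{theorem}

The proof, in Section~\ref{general}, constructs the equations.

\subsection{Operads}\label{operads}

We work over a field of characteristic $0$. The series of a symmetric operad $\PP$ is $E_\PP(x) = \sum_{n \geq 1} \dim \PP(n) \, x^n/n!$. The operad is \emph{binary} if it is generated by $\PP(2)$. We use the following facts from \cite{dk}.
\begin{enumerate}
	\item The shuffle trees whose letters form a basis of the space of generators are a basis of the free operad.
	\item Given an admissible order on shuffle trees, a set of relations of $\PP$ is a Gr\"obner basis if and only if the trees avoiding its leading terms form a basis of $\PP$.
	\item The \emph{path-lexicographic} order is admissible. It compares two $n$-leaf trees by the words read from the root to leaf $1$, then to leaf $2$, and so on, a longer word being larger. We will not need its remaining tie-breaking rules.
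	\item An operad with a quadratic Gr\"obner basis is Koszul (see also Hoffbeck \cite{hoffbeck}).
\end{enumerate}
Thus $E_\PP = \Av_S$, where $S$ is the set of leading terms of a Gr\"obner basis. The operad is called shuffle regular if $S$ is. If $\PP$ is binary and the basis is quadratic, then $S$ consists of patterns of the forms \eqref{threepatterns}, and Theorem~\ref{main} applies. We will obtain the following more precise statement.

\begin{theorem}\label{binary}
Let $\PP$ be a binary operad with a quadratic Gr\"obner basis, and let $d = \dim \PP(2)$ be finite. Then there is a nonzero polynomial $\Phi$ with integer coefficients such that
\[
	\Phi\big(E_\PP', E_\PP'', \dots, E_\PP^{(d^2 + 1)}\big) = 0.
\]
\end{theorem}

\section{Small alphabets}\label{inventory}

Before treating the general case we look at one and two binary letters, where direct arguments are available. The \emph{spine} of a shuffle tree is the sequence of internal vertices on the path from the root to its least leaf, which is also its leftmost leaf. The other children of spine vertices are the roots of the \emph{side trees}.

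\subsection{One letter}

With one letter there are three patterns \eqref{threepatterns}. A tree avoids the third exactly when all its side trees are leaves, so $f_n = (n-1)!$. A tree avoids the first exactly when its side trees do and their minima decrease from left to right. Deleting leaf $1$ therefore leaves an arbitrary set of avoiding trees, so $\Av_S' = \exp \Av_S$, and again $f_n = (n-1)!$. The second pattern behaves in the same way. If any two patterns are forbidden, one tree of each size remains. With no restriction, deleting leaf $1$ leaves an arbitrary sequence of trees, so $\Av_S' = 1/(1 - \Av_S)$. These elementary cases (compare \cite{dotsenko}) are collected below.
\[
\begin{array}{ccc}
	|S| & \Av_S(x) & f_n \text{ for } n \geq 3 \\ \hline
	0 & 1 - \sqrt{1 - 2x} & (2n-3)!! \\
	1 & -\log(1 - x) & (n-1)! \\
	2 & e^x - 1 & 1 \\
	3 & x + x^2/2 & 0
\end{array}
\]
Each row contains a shuffle regular set, in agreement with the conjecture of Khoroshkin and Piontkovski.

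\subsection{Two letters}

One binary operation without symmetry contributes two letters, its symmetric and antisymmetric parts. Combining two rows of the table already answers Laubie's question.

\begin{proposition}\label{order}
There is a Koszul operad generated by one binary operation whose series satisfies no algebraic differential equation of order $1$ over $\mathbb{C}(x)$.
\end{proposition}

\begin{proof}
Let $\PP$ be the operad of a commutative associative product $x_1 x_2$ and a Lie bracket $[x_1, x_2]$ such that $[x_1 x_2, x_3] = 0$ and $[x_1, x_2] x_3 = 0$. It is generated by the single operation $x_1 x_2 + [x_1, x_2]$. Every tree that uses both letters vanishes, so $\PP(n) = \textnormal{Com}(n) \oplus \textnormal{Lie}(n)$ has dimension $1 + (n-1)!$ for $n \geq 2$.

The leading terms of the quadratic relations are all $3$-leaf patterns that use both letters, two patterns in the product, and one pattern in the bracket. By the table, $1 + (n-1)!$ trees with $n \geq 2$ leaves avoid them. These trees span $\PP(n)$, so they form a basis. Hence the quadratic relations form a Gr\"obner basis, and $\PP$ is Koszul.

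We have
\[
	E_\PP = e^x - 1 - x - \log(1 - x), \qquad E_\PP' = e^x - 1 + \frac{1}{1 - x}.
\]
It therefore suffices to show that $e^x$ and $\log(1 - x)$ are algebraically independent over $\mathbb{C}(x)$. Regard a relation between them as a polynomial in $\log(1 - x)$. Continuing around $x = 1$ gives this polynomial infinitely many roots, so its coefficients vanish. They are polynomials in $x$ and $e^x$, so the relation is trivial.
\end{proof}

Theorem~\ref{binary} shows that order $5$ suffices for every operad on one binary operation that has a quadratic Gr\"obner basis.

\section{Algorithms}\label{algorithms}

We first count binary shuffle trees with weights on their edges. This proves Theorem~\ref{binary}. We then reduce Theorem~\ref{main} to the same computation by enlarging the alphabet.

\subsection{Patterns with three leaves}\label{threeleaves}

Let $A$ be an alphabet of $d$ binary letters. Fix $d \times d$ matrices $U, D, R$ and column vectors $\lambda, \rho$, all indexed by $A$, with entries in $\Q[y_1, \dots, y_k]$. An edge from a vertex with letter $a$ to one of its children receives a weight as follows.
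\[
\begin{array}{lc}
	\text{child} & \text{weight} \\ \hline
	\text{left child, a leaf} & \lambda_a \\
	\text{left child, an ascent with letter $b$} & U_{ab} \\
	\text{left child, a descent with letter $b$} & D_{ab} \\
	\text{right child, a leaf} & \rho_a \\
	\text{right child, internal with letter $b$} & R_{ab}
\end{array}
\]
The weight of a tree is the product of the weights of its edges. Let $F_a$ be the exponential generating function of the weighted trees whose root has letter $a$, and let $F$ be the column vector of these series.

\begin{lemma}\label{system}
We have $F(0) = 0$ and $F' = Y \lambda$, where $Y$ is the unique $d \times d$ matrix of power series satisfying $Y(0) = 0$ and
\begin{equation}\label{riccati}
	Y' = (I + Y U) \, \diag(\rho + R Y \lambda) \, (I + D Y).
\end{equation}
\end{lemma}

\begin{proof}
A \emph{branch} is a nonempty sequence
\[
	B = \big((a_1, T_1), \dots, (a_\ell, T_\ell)\big),
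\]
where the $a_i$ are letters and the $T_i$ are shuffle trees on disjoint sets of labels. The trees $T_i$ may be single leaves, and their minima may come in any order. Adjoining a new least leaf produces the shuffle tree whose spine, read from the root, is $a_1, \dots, a_\ell$ and in which $T_i$ is the right subtree of the $i$th spine vertex. Every shuffle tree other than a single leaf arises once in this way.

Give $B$ the weight of this tree with the factor $\lambda_{a_\ell}$ left out. This weight is the product of the weights of the trees $T_i$, the weights of the edges leading to their roots, and, for each $1 \leq i < \ell$, the factor
\[
	\begin{cases}
		U_{a_i a_{i+1}} & \text{if $\min T_{i+1} < \min T_i$,} \\
		D_{a_i a_{i+1}} & \text{if $\min T_{i+1} > \min T_i$.}
	\end{cases}
\]
Let $Y_{ab}$ be the exponential generating function of the branches with $a_1 = a$ and $a_\ell = b$. Differentiation deletes the least label, so $F' = Y \lambda$.

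The branches of length $1$ with letter $c$ have generating function
\[
	G_c = \rho_c x + \sum_{b \in A} R_{cb} F_b,
\]
and therefore $G' = \rho + R Y \lambda$.

Now take any branch, and let $T_i$ be the tree containing its least label. Cut the branch into the part before $(a_i, T_i)$, this pair itself, and the part after it. If the first part is nonempty, it is joined to the pair by the factor $U_{a_{i-1} a_i}$, because $\min T_i < \min T_{i-1}$. If the last part is nonempty, it is joined by the factor $D_{a_i a_{i+1}}$, because $\min T_{i+1} > \min T_i$. Neither factor depends on the labels in these two parts. So the parts are arbitrary branches or empty, and the only condition on the labels is that the least one lies in the middle. Deleting that label and summing over $c = a_i$, we obtain
\[
	Y_{ab}' = \sum_{c \in A} (I + Y U)_{ac} \, G_c' \, (I + D Y)_{cb}.
\]
This is \eqref{riccati}. It determines each coefficient of $Y$ from the preceding ones.
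\end{proof}

To prove Theorem~\ref{binary}, let $S$ be the set of leading terms. Take every entry of $\lambda$ and $\rho$ to be $1$. Set $U_{ab}$, $D_{ab}$, or $R_{ab}$ equal to $0$ if the first, second, or third pattern in \eqref{threepatterns}, respectively, belongs to $S$, and equal to $1$ otherwise. A tree has weight $1$ if it avoids $S$ and weight $0$ if it does not. Hence
\[
	E_\PP' = \Av_S' = 1 + \sum_{a, b \in A} Y_{ab}.
\]
By \eqref{riccati}, the subring of $\Q[[x]]$ generated over $\Q$ by the $d^2$ entries of $Y$ is closed under differentiation. It contains the $d^2 + 1$ series $E_\PP', \dots, E_\PP^{(d^2 + 1)}$, and its transcendence degree is at most $d^2$. These series are therefore algebraically dependent over $\Q$, which proves the theorem. A relation can be computed by differentiating $d^2$ times and eliminating the entries of $Y$.

As an illustration, take two letters $a, b$ and forbid every $3$-leaf pattern except
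\[
	a(b(1, 2), 3), \qquad b(a(1, 3), 2), \qquad a(1, a(2, 3)).
\]
The only nonzero matrix entries are $U_{ab} = D_{ba} = R_{aa} = 1$. Writing $p = Y_{aa}$, we find that \eqref{riccati} reads
\begin{align*}
	p' &= 1 + p + Y_{ab} + p^2, & Y_{ab}' &= p \, (1 + Y_{ab}), \\
	Y_{ba}' &= p \, (1 + Y_{ba}), & Y_{bb}' &= (1 + Y_{ab}) (1 + Y_{ba}).
\end{align*}
Thus $Y_{ab} = Y_{ba}$. Put $w = 1/(1 + Y_{ab})$. Then $p = -w'/w$, and the first equation becomes $w'' - w' + 1 = 0$, so $w = 2 + x - e^x$. Consequently
\[
	\Av_S'(x) = \frac{e^x + 1}{2 + x - e^x} - 1 + \int_0^x \frac{dt}{(2 + t - e^t)^2},
\]
and the sequence $f_n$ begins $1, 2, 3, 8, 27$.

\subsection{Arbitrary skeletons}\label{general}

We now prove Theorem~\ref{main}. There are two steps.

First we make the trees binary. For each letter $c$ of arity $m$, introduce binary letters $c^1, \dots, c^{m-1}$, and replace every vertex $c(T_1, \dots, T_m)$ by
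\[
	c^1\big(T_1, c^2(T_2, \dots, c^{m-1}(T_{m-1}, T_m) \cdots)\big).
\]
The new tree is a shuffle tree exactly when the old one is. For $i < m$, the root of $T_i$ becomes a left child whose sibling has minimum $\min T_{i+1}$. If this root is internal, the minimum of its second child is also unchanged, so it keeps its mark. All other new vertices are unmarked. It follows that copies of $s_j$ correspond to copies of the expanded skeleton of $s_j$.

Call an internal vertex $v$ of a binary tree on the new letters \emph{legal} if the following holds. When $v$ has letter $c^i$ with $i < m - 1$, its right child has letter $c^{i+1}$; and every other child of $v$ is a leaf or has a letter with superscript $1$. The expanded trees, apart from the single leaf, are precisely the trees in which all internal vertices are legal and the root has superscript $1$.

The second step follows \cite{rowland} in remembering a bounded part of the top of each subtree. Let $h \geq 1$ be at least the depth of every expanded $s_j$. The \emph{cap} of an internal vertex $v$ is the skeleton of the subtree rooted at $v$, with all vertices at distance more than $h$ from $v$ removed. The remaining vertices keep their letters and marks, and the root $v$ is unmarked. There are finitely many caps. The cap of $v$ tells us whether $v$ is legal and which $s_j$ have a copy rooted at $v$.

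Apply Lemma~\ref{system} with the set of caps as the alphabet $A$. For a cap $a$, let $\omega_a = 0$ if its root is not legal. Otherwise let $\omega_a$ be the product of the $y_j$ for which $s_j$ has a copy at the root. Say that a cap $b$ \emph{fits} on the left of $a$ if cutting $b$ off at depth $h - 1$ gives the left subtree of $a$, disregarding the mark on the root of that subtree. Define fitting on the right in the same way. Then set
\begin{itemize}
	\item $\lambda_a = 1$ if the left child of the root of $a$ is a leaf;
	\item $U_{ab} = 1$ if that child is an ascent and $b$ fits on the left of $a$;
	\item $D_{ab} = 1$ if that child is a descent and $b$ fits on the left of $a$;
	\item $\rho_a = \omega_a$ if the right child of the root of $a$ is a leaf;
	\item $R_{ab} = \omega_a$ if $b$ fits on the right of $a$;
\end{itemize}
and let all other entries be $0$.

A shuffle tree on $A$ is a binary shuffle tree with a proposed cap at each internal vertex, the letter of the vertex being the letter at the root of that cap. If its weight is nonzero, then induction from the leaves upward shows that every proposed cap is the true cap. In that case each internal vertex contributes $\omega_a$ exactly once, through its right edge. Therefore
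\begin{equation}\label{total}
	\En' = 1 + \sum_a (Y \lambda)_a,
\end{equation}
where $a$ runs over the caps whose root has superscript $1$.

As before, the ring generated by the entries of $Y$ over $\Q(y_1, \dots, y_k)$ is closed under differentiation, has finite transcendence degree, and contains $\En'$. So $\En$ is differentially algebraic. Setting every $y_j = 0$ in the weights and working over $\Q$ gives the same conclusion for $\Av_S$. This proves Theorem~\ref{main}.

\subsection{Consequences of the system}\label{consequences}

Let $S$ be finite and descent regular. Equations \eqref{riccati} and \eqref{total} exhibit $\Av_S$ as the component $z_1$ of the solution of a finite system
\begin{equation}\label{positive}
	z_i' = P_i(z_1, \dots, z_M), \qquad z_i(0) = 0,
\end{equation}
in which each $P_i$ has nonnegative integer coefficients and degree at most $3$. The positivity gives an extension of the rationality theorem of \cite{kp}.

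\begin{theorem}\label{growth}
Let $S$ be finite and descent regular. Either $\sum f_n x^n$ is rational, or there is a $\delta > 0$ such that $f_n \geq n^{\delta n}$ for infinitely many $n$. In particular, if a finitely generated binary operad with a quadratic Gr\"obner basis has exponentially bounded dimensions, then their ordinary generating function is rational.
\end{theorem}

\begin{proof}
Write $z_i = \sum c_i(n) x^n/n!$; the $c_i(n)$ are nonnegative integers. Remove from \eqref{positive} the series that are identically zero and the monomials containing them. Draw an arrow $i \to j$ when $z_j$ occurs in $P_i$, and keep only the indices reachable from $1$.

Suppose that $z_j Z$ is a monomial of $P_i$. The series $Z$ has a term at least $x^k/k!$ for some $k$, and $k \geq 1$ unless $Z = 1$. Hence
\begin{equation}\label{arrow}
	c_i(n + k + 1) \geq \binom{n + k}{k} c_j(n) \qquad \text{for all $n \geq 0$}.
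\end{equation}

Assume first that some such arrow with $Z \neq 1$ lies on a directed cycle. Composing \eqref{arrow} around the cycle gives a $p \geq 1$ such that $c_j(n + p) \geq (n + 1) c_j(n)$ for all $n$. If $c_j(n_0) > 0$, then $c_j(n_0 + r p) \geq r!$ for all $r$. Composing \eqref{arrow} along a path from $1$ to $j$ gives a $p'$ with $f_{n + p'} \geq c_j(n)$ for all $n$. This yields the second alternative.

Otherwise, the series in each strongly connected component satisfy a linear system with constant coefficients. Its inhomogeneous terms are polynomials in the series of components further along the arrows. Finite sums of functions $x^k e^{\alpha x}$ are closed under multiplication and under solving such systems. By induction on the components, $z_1$ is a sum of this kind, so $\sum f_n x^n$ is rational.
\end{proof}

The system also lets us decide whether two finite descent regular sets have the same avoiding series, by a standard zero test (compare \cite{dl}). Write both systems together, and let $\partial$ be the derivation $\sum P_i \, \partial/\partial z_i$ of the polynomial ring. Let $g$ be the difference of the two variables to be compared. Since the ring is Noetherian, some $\partial^k g$ lies in the ideal generated by $g, \dots, \partial^{k-1} g$, and Gr\"obner bases find such a $k$. The series $g(z(x))$ then satisfies a monic homogeneous linear differential equation of order $k$ with power series coefficients. It vanishes if and only if its first $k$ coefficients do.

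\section{Comparison with shuffle regular sets}\label{comparison}

In this section we ask whether Theorem~\ref{binary} could have been obtained by replacing each operad with a shuffle regular one. We begin with a family of examples.

\subsection{An operad whose series converges at its radius}\label{example}

Fix $m \geq 1$. Let $\PP_m$ be generated by binary operations $a_1, \dots, a_m, b$ without symmetry. The following ways of substituting one generator into another are \emph{allowed}:
\begin{itemize}
	\item $a_{i+1}$ into the first argument of $a_i$, for $1 \leq i < m$;
	\item $b$ into the first argument of $a_m$;
	\item $a_1$ into either argument of $b$.
\end{itemize}
The relations state that every other substitution of one generator into another is zero, and that
\begin{equation}\label{exchange}
	a_i(a_{i+1}(u, v), w) = a_i(a_{i+1}(u, w), v) \qquad \text{for $1 \leq i < m$}.
\end{equation}

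The free operad has a basis of ordered binary trees on these $m + 1$ letters with arbitrarily labeled leaves. One turns such a tree into a shuffle tree on $2m + 2$ letters by exchanging children where necessary and recording the exchange in the letter. We describe trees before this conversion.

Call a tree \emph{allowed} if all its substitutions are allowed. A \emph{run} in an allowed tree is a maximal chain of vertices $a_i, a_{i+1}, \dots, a_j$. The second argument of each of these vertices is a leaf, which we call a \emph{pendant} leaf of the run. An application of \eqref{exchange} either involves two trees that are not allowed, or exchanges two consecutive pendant leaves of an allowed tree. So $\PP_m$ has a basis of allowed trees, taken up to permutations of the pendant leaves within each run.

There are three instances of \eqref{exchange} for each $i$, according to whether $u$ is leaf $1$, $2$, or $3$. In each instance the path-lexicographic leading term is the side on which the smaller of $v, w$ is farther from the root. Indeed, if $u$ is not leaf $1$, the path to leaf $1$ is longer on that side. If $u$ is leaf $1$, the two paths to it agree and the path to leaf $2$ is longer on that side. The trees avoiding all leading terms are therefore the allowed trees whose pendant leaves increase downward in every run. They form a basis, so \emph{the defining relations of $\PP_m$ are a quadratic Gr\"obner basis}.

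Let $A_i$ count the basis elements with root $a_i$, and let $H = x + A_1$. The basis elements with root $b$ are counted by $H^2$. A run can end in a leaf after any of its vertices, or in a vertex $b$ after $a_m$, so
\[
	A_i = x \sum_{k=1}^{m-i+1} \frac{x^k}{k!} + \frac{x^{m-i+1}}{(m-i+1)!} H^2,
	\qquad
	E_{\PP_m} = x + H^2 + \sum_{i=1}^m A_i.
\]
With $e_m(x) = \sum_{k=0}^m x^k/k!$ we obtain $H = x e_m(x) + x^m H^2/m!$, and hence
\[
	H = x e_m(x) \sum_{n \geq 0} \frac{1}{n+1} \binom{2n}{n} w_m(x)^n,
	\qquad
	w_m(x) = \frac{x^{m+1} e_m(x)}{m!}.
\]
The Catalan series converges at a nonnegative argument exactly when that argument is at most $1/4$. Thus the radius of convergence $r_m$ of $E_{\PP_m}$ is the positive solution of $w_m(x) = 1/4$, and
\begin{equation}\label{finite}
	E_{\PP_m}(r_m) < \infty.
\end{equation}
For fixed $x$ we have $w_m(x) \to 0$ as $m \to \infty$, so $r_m \to \infty$. Already $r_4 > 1$, since $w_4(1) < e/24 < 1/4$.

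\subsection{Generators of bounded arity}

A shuffle regular set cannot combine \eqref{finite} with a large radius of convergence.

\begin{lemma}\label{obstruction}
Let $S$ be a shuffle regular set, finite or infinite, on a finite alphabet with arities at most $N$. If the radius of convergence $r$ of $\Av_S$ satisfies $N - 1 < r < \infty$, then $\Av_S(r) = \infty$.
\end{lemma}

\begin{proof}
Suppose first that trees avoiding $S$ have arbitrarily long spines. The spine of such a tree, together with the children of its vertices, is a copy of a pattern that also avoids $S$. By regularity, every shuffle tree with the shape of this pattern avoids $S$. If the arities along the spine are $m_1, \dots, m_\ell$, then the shape has $n = 1 + \sum (m_i - 1)$ leaves, and the number of its labelings is
\[
	\frac{(n-1)!}{\prod_i (m_i - 1)!} \geq \frac{(n-1)!}{(N-1)^{n-1}}.
\]
This holds for infinitely many $n$, so $r \leq N - 1$, contrary to assumption.

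Hence the spines have length at most some $\ell$. Write $f = \Av_S$, and let $\ll$ denote coefficientwise inequality. An avoiding tree is determined by its spine letters and its side trees, and the side trees avoid $S$. Therefore $f' \ll \Psi(f)$, where
\[
	\Psi(t) = \sum_{j=0}^\ell \Big( \sum_c t^{\textnormal{arity}(c) - 1} \Big)^j
\]
and $c$ runs over the alphabet. Define $\Psi_0(t) = t$ and $\Psi_{n+1} = \Psi \cdot d\Psi_n/dt$. These polynomials have nonnegative coefficients, so by induction $f^{(n)} \ll \Psi_n(f)$.

Suppose that $f(r)$ is finite. Let $g$ be the solution of $g' = \Psi(g)$ with $g(0) = f(r)$; it is analytic near $0$. Then $f^{(n)}(r) \leq \Psi_n(f(r)) = g^{(n)}(0)$ for all $n$. Rearranging nonnegative terms, we find for small $\epsilon > 0$ that
\[
	f(r + \epsilon) = \sum_{n \geq 0} f^{(n)}(r) \frac{\epsilon^n}{n!} \leq g(\epsilon) < \infty.
\]
This contradicts the definition of $r$.
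\end{proof}

\begin{theorem}\label{counterexample}
For every $N \geq 2$ there is a finitely generated binary symmetric operad with a quadratic Gr\"obner basis whose series is not the series of any shuffle regular operad with generators of arity at most $N$. For $N = 2$ one can take $\PP_4$.
\end{theorem}

\begin{proof}
Choose $m$ with $r_m > N - 1$, and suppose that a shuffle regular operad with generators of arity at most $N$ has series $E_{\PP_m}$. Discard the generators that are themselves leading terms. The remaining generators are linearly independent of each other and of the identity. So there are finitely many of them, and none is unary, because $\dim \PP_m(1) = 1$. Lemma~\ref{obstruction} now contradicts \eqref{finite}.
\end{proof}

The theorem applies whether the shuffle regular operad is symmetric or only a shuffle operad. If the series is refined by a second variable that counts generators in a monomial, then an operad with the same series as $\PP_4$ has to be binary. For this refined series the conjecture therefore fails with no restriction on arities.

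\subsection{Differences}

We finish with a form of the conjecture that does hold. A pattern is \emph{quadratic} if it has two internal vertices.

\begin{theorem}\label{difference}
Let $S$ be finite and descent regular. There are shuffle regular sets $S^+$ and $S^-$ of quadratic patterns, on finite alphabets with arities at most $4$, such that
\[
	\Av_S(x) = x + \Av_{S^+}(x) - \Av_{S^-}(x).
\]
\end{theorem}

\begin{proof}
Start from \eqref{positive}, where $z_1 = \Av_S$ and $P_1(0) = 1$. Introduce \emph{colors} $0$ and $i^+, i^-$ for $1 \leq i \leq M$, and a variable $Z_\gamma$ for each color $\gamma$. Substitute
\begin{equation}\label{substitution}
	z_i = P_i(0) Z_0 + Z_{i^+} - Z_{i^-}
\end{equation}
into each polynomial $P_i - P_i(0)$. Write the result as $P_i^+ - P_i^-$, where $P_i^+$ and $P_i^-$ have nonnegative integer coefficients, degree at most $3$, and no constant term.

For each monomial $Z_{\gamma_1} \cdots Z_{\gamma_e}$ of $P_i^\pm$, counted with multiplicity, and each permutation $\pi$ of $\{1, \dots, e\}$, create a letter of arity $e + 1$ and color $i^\pm$. Require its first child to be a leaf. Require its $(j+1)$st child to be a leaf or to have a letter of color $\gamma_{\pi(j)}$. These requirements amount to avoiding a shuffle regular set of quadratic patterns.

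Now let $Z_\gamma$ be the series of the avoiding trees that are a single leaf or have a root of color $\gamma$. No letter has color $0$, so $Z_0 = x$. A tuple of $e$ trees with disjoint labels is put in increasing order of minima by exactly one permutation. Deleting leaf $1$ therefore gives
\[
	Z_{i^\pm}' = 1 + P_i^\pm(Z).
\]
It follows that the right sides of \eqref{substitution} satisfy \eqref{positive}, so they are equal to the series $z_i$. In particular, $\Av_S = x + Z_{1^+} - Z_{1^-}$.

Let $W$ be the series of all avoiding trees just constructed. To obtain $S^\pm$, add a duplicate of every letter of color $1^\pm$. Give the duplicate the same requirements on its children, and forbid it from being the child of any vertex. Then $\Av_{S^\pm} = W + Z_{1^\pm} - x$, and the theorem follows by subtraction.
\end{proof}

For a binary operad $\PP$ with a quadratic Gr\"obner basis this has a direct interpretation. Adjoin to $\PP$ the monomial shuffle operad defined by $S^-$, with all mixed compositions equal to zero. The result has the same series as the shuffle regular operad defined by $S^+$. By Theorem~\ref{counterexample}, the extra summand cannot in general be dropped while keeping the arities bounded.

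\begin{thebibliography}{99}

\bibitem{andre} D. Andr\'e, Sur les permutations altern\'ees, \emph{J. Math. Pures Appl.} (3) \textbf{7} (1881) 167--184.

\bibitem{cgjn} C. B. Collins, I. P. Goulden, D. M. Jackson, and O. M. Nierstrasz, A combinatorial application of matrix Riccati equations and their $q$-analogue, \emph{Discrete Math.} \textbf{36} (1981) 139--153.

\bibitem{dl} J. Denef and L. Lipshitz, Power series solutions of algebraic differential equations, \emph{Math. Ann.} \textbf{267} (1984) 213--238.

\bibitem{dotsenko} V. Dotsenko, Pattern avoidance in labelled trees, \emph{S\'em. Lothar. Combin.} \textbf{67} (2012) B67b; arXiv:1110.0844.

\bibitem{dj} V. Dotsenko and M. Jumadildayev, Binomial coefficients and the operadic butterfly, arXiv:2609.33480.

\bibitem{dk} V. Dotsenko and A. Khoroshkin, Gr\"obner bases for operads, \emph{Duke Math. J.} \textbf{153} (2010) 363--396.

\bibitem{hoffbeck} E. Hoffbeck, A Poincar\'e--Birkhoff--Witt criterion for Koszul operads, \emph{Manuscripta Math.} \textbf{131} (2010) 87--110.

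\bibitem{kp} A. Khoroshkin and D. Piontkovski, On generating series of finitely presented operads, \emph{J. Algebra} \textbf{426} (2015) 377--429; arXiv:1202.5170.

\bibitem{laubie} P. Laubie, On Hilbert series of Koszul operads and a classification result for set-operads, arXiv:2509.14419.

\bibitem{rowland} E. S. Rowland, Pattern avoidance in binary trees, \emph{J. Combin. Theory Ser. A} \textbf{117} (2010) 741--758; arXiv:0809.0488.

\end{thebibliography}

\end{document}
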